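\documentclass[12pt]{amsart}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}

\title[Prescribing the pressure function]{Prescribing the pressure function of a H\"older potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which functions occur as pressure functions of H\"older potentials on a given mixing subshift of finite type. We give a complete answer for functions that approach their two asymptotes according to a power law in complex half-planes. Such a function is realized, exactly and on the whole line, if and only if it is real analytic with positive second derivative, takes the value of the topological entropy at the origin, and has asymptotes with positive intercepts. As consequences, we classify the algebraic pressure functions and show that finite jets of the pressure obey only the classical restrictions. We also prove that when the ground states have zero entropy, the pressure approaches its asymptote either exponentially or more slowly than any power, and that the half-planes in our hypothesis cannot be replaced by sectors.
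\end{abstract}

\keywords{thermodynamic formalism, topological pressure, flexibility, H\"older potentials, subshifts of finite type}
\maketitle

\section{Introduction}\label{sec:intro}

The thermodynamic formalism of Sinai, Bowen and Ruelle \cite{Bo,Ru} condenses much of the statistical behavior of an observable into one function of one real variable, the pressure function. Its derivatives are the mean and the variance in the central limit theorem. Its Legendre transform gives both the rate of large deviations and the multifractal spectrum of Birkhoff averages. It is therefore a basic problem to determine which functions can appear in this role.

Throughout, $(X,T)$ is a mixing subshift of finite type with topological entropy $h>0$. The \emph{pressure function} of a continuous potential $\phi\colon X\to\R$ is
\[
p_\phi(t)=P_{\rm top}(t\phi)=\sup_\mu\Big\{h_T(\mu)+t\int\phi\,d\mu\Big\},\qquad t\in\R,
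\]
where $\mu$ runs over the invariant probability measures. This function is convex, equals $h$ at the origin, and has asymptotes at $\pm\infty$. The vertical intercepts of the asymptotes are the entropies of the ground states, and so are non-negative. If $\phi$ is H\"older then $p_\phi$ is real analytic, and either it is affine or $p_\phi''>0$ everywhere \cite{PP,Ru}.

For continuous potentials the realization problem is solved. Kucherenko and Quas \cite{KQ1} realized every convex function with the evident necessary properties on a half-line, and Hou, Lin and Tian \cite{HLT} obtained a characterization on the whole line for a prescribed subshift. An analogous problem for measures was solved by Barral \cite{Ba}.

The question whether every suitable analytic function comes from a H\"older potential was raised in \cite{KQ1}. It was answered negatively by Ma and Pollicott \cite{MP} and by Kucherenko and Quas \cite{KQ2}. The latter proved that a non-affine H\"older pressure function cannot approach its asymptote faster than exponentially; the exponential rate was then studied in \cite{Le,LM}. In the positive direction, the convergence can be made arbitrarily slow \cite{KQ2}, and certain jets of order two can be prescribed \cite{MP}. We know of no earlier theorem that realizes a general class of functions exactly. The difficulty is that an analytic function cannot be assembled one interval at a time: a potential that has the right pressure near one temperature must have it at all temperatures.

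We prove such a theorem. Say that $F\colon\R\to\R$ has \emph{power-law ends} if it has asymptotes $\ell_\pm(t)=a_\pm t+h_\pm$ at $\pm\infty$, and each of the functions $q_\pm(t)=F(\pm t)-\ell_\pm(\pm t)$ extends holomorphically to a half-plane $\re t>C$, with
\begin{equation}\label{eq:ends}
q_\pm(t)=(c_\pm+o(1))\,t^{-\gamma_\pm}\quad\text{as $\re t\to\infty$, uniformly in $\im t$,}
\end{equation}
for some $c_\pm>0$ and $\gamma_\pm>0$. This condition concerns only the germs of $F$ at $\pm\infty$.

\begin{thm}\label{thm:main}
Let $X$ be a mixing subshift of finite type with entropy $h>0$, and let $F$ have power-law ends. There is a H\"older potential $\phi$ on $X$ with $p_\phi(t)=F(t)$ for all $t\in\R$ if and only if
\begin{enumerate}[\rm(i)]
\item $F$ is real analytic and $F''>0$ on $\R$;
\item $F(0)=h$;
\item $h_+>0$ and $h_->0$.
\end{enumerate}
\end{thm}

For algebraic functions, that is, solutions of a non-trivial polynomial equation $P(t,F(t))=0$, no assumption on the ends is needed.

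\begin{cor}\label{cor:alg}
A non-affine algebraic function $F\colon\R\to\R$ is the pressure function of a H\"older potential on $X$ if and only if it satisfies {\rm(i)} and {\rm(ii)} and $\inf_t\big(F(t)-tF'(t)\big)>0$.
\end{cor}

For example, for $b>0$ the hyperbola $h-b+b\sqrt{1+t^2}$ is a H\"older pressure function precisely when $b<h$. The corresponding entropy spectrum is the semicircle $h-b+\sqrt{b^2-s^2}$. For $b=h$ the hyperbola is realized by a continuous potential \cite{HLT}, but not by a H\"older one.

Ma and Pollicott conjectured that every reasonable finite jet can be fitted by a locally constant potential on a large enough alphabet \cite{MP}. We obtain the H\"older version of this statement, on a fixed subshift and at several points at once.

\begin{cor}\label{cor:jets}
Let $f$ be smooth on a compact interval $I\ni0$, with $f(0)=h$, $f''>0$ and $f(t)-tf'(t)>0$ on $I$. Let $n\ge0$ and let $I_0\subset I$ be finite. There are H\"older potentials on $X$ whose pressure functions agree with $f$ to order $n$ at every point of $I_0$ and are arbitrarily $C^n$-close to $f$ on $I$.
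\end{cor}

The strict inequalities in (iii) are not among the classical restrictions. They come from the following dichotomy, both cases of which occur in the examples of \cite{KQ2}.

\begin{thm}\label{thm:gap}
Let $\phi$ be a H\"older potential on $X$ such that the asymptote $\ell_+$ of $p_\phi$ passes through the origin. Then as $t\to\infty$, either $p_\phi(t)-\ell_+(t)=O(e^{-ct})$ for some $c>0$, or $t^\gamma(p_\phi(t)-\ell_+(t))\to\infty$ for every $\gamma>0$.
\end{thm}

One may wonder whether a statement about real functions needs a hypothesis on entire half-planes. We say that an asymptotic relation holds \emph{in sectors} if it holds as $\re t\to\infty$ with $|\im t|/\re t$ bounded.

\begin{thm}\label{thm:sectors}
There is a function $F$ that satisfies {\rm(i)--(iii)}, and satisfies \eqref{eq:ends} in sectors, but is not the pressure function of any H\"older potential on $X$.
\end{thm}

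Our results do not classify the pressure functions with exponential or logarithmic ends, and the H\"older exponent that we obtain depends on $F$.

We now describe the proof of Theorem \ref{thm:main}. We cut the points of $X$ into freely concatenable \emph{pieces} $v$ and assign to each an energy $E(v)$. As in the renewal constructions that go back to Hofbauer \cite{Ho}, the equality $p_\phi=F$ then becomes
\begin{equation}\label{eq:renewal}
\sum_v e^{tE(v)-|v|F(t)}=1\qquad\text{for all }t\in\R.
\end{equation}
Suppose first that energies could be continuously distributed. Equation \eqref{eq:renewal} would then be linear in their densities. After fixing notation in Section \ref{sec:prelim}, we show in Section \ref{sec:dens} how to solve such equations with an error exponentially small in the length of the words involved. The error is passed on to words of twice the length, and so on. The exponential rate is what makes the limiting potential H\"older.

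In reality there are only finitely many words of each length, and the resulting rounding errors do not decay in the imaginary direction. We compensate by building the ground states from many copies of one subshift, arranged in series. This multiplies each rounding error by a high power of $q_\pm$, which does decay. Section \ref{sec:renewal} contains the symbolic construction and Section \ref{sec:gf} the estimates for it. Theorem \ref{thm:main} and its corollaries are proved in Section \ref{sec:main}, and Theorems \ref{thm:gap} and \ref{thm:sectors} in Section \ref{sec:obs}.

Several tools are borrowed. We use $\beta$-expansions to prescribe entropy, as in \cite{KQ1,KQ2}; a synchronizing code in the manner of Gilbert \cite{Gi}; and a weighted Cauchy kernel of the kind introduced in \cite{BA}. Proving positivity by the saddle point method is familiar from work on the coefficients of high powers of polynomials; see \cite{BE}.

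\section{Notation and conventions}\label{sec:prelim}

Our shifts are two-sided. A potential $\phi$ is \emph{H\"older} if there are $C$ and $\theta<1$ such that $|\phi(x)-\phi(x')|\le C\theta^i$ whenever $x$ and $x'$ agree on $[-i,i]$. After passing to a higher block presentation, $X$ is the edge shift of a primitive graph that has a vertex $o$ and a cycle avoiding $o$. A \emph{loop} is a path from $o$ to $o$. It is \emph{prime} if it does not visit $o$ in between. There are arbitrarily long prime loops. The length of a word $v$ is $|v|$.

For a complex number $t$ we always write $t=r+iy$ and $\br t=(1+|t|^2)^{1/2}$. The letters $C$ and $c$ denote positive constants that may change from line to line. The Laplace transform of a compactly supported function or measure is $\hat\rho(t)=\int e^{ts}\rho(ds)$.

A \emph{density} on a compact interval $I$ is a continuous probability density $\rho$ that vanishes off $I$ and satisfies $\rho(s)\ge c\,{\rm dist}(s,\partial I)^a$ on $I$ for some $c,a>0$. Let $Q_\rho\colon[0,1]\to I$ be the inverse of its distribution function. If $\rho'$ is another density on $I$, then
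\begin{equation}\label{eq:quantile}
|Q_\rho(\xi)-Q_{\rho'}(\xi')|\le C\big(|\xi-\xi'|+\|\rho-\rho'\|_{L^1}\big)^{1/(a+1)},
\end{equation}
with $C$ depending only on $c$ and $a$. Indeed, the quantity in parentheses bounds the $\rho$-measure of the interval between the two points.

Let $\rho^{[J]}$ be the uniform probability measure on the points $Q_\rho((j+\frac12)/J)$, $0\le j<J$. Then
\begin{equation}\label{eq:round}
\hat\rho^{[J]}(r)\le2\hat\rho(r),\qquad
|\hat\rho^{[J]}(t)-\hat\rho(t)|\le\frac{|t|}J\int_Ie^{rs}\,ds.
\end{equation}
The first inequality holds because $e^{rQ_\rho}$ is monotone. The second follows by integration by parts, since the two distribution functions differ by at most $1/J$.

From here until the end of the construction in Section \ref{sec:main}, $F$ has power-law ends and satisfies (i)--(iii). An affine change of the potential allows us to assume that $a_\pm=\pm1$. Put
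\[
s_0=F'(0),\qquad h_*=\min(h_+,h_-),\qquad h^*=\max(h_+,h_-).
\]
Then $|s_0|<1$, $0<h_*\le h^*<h$ and $F(r)>h_*+|r|$. The functions $q_\pm$ are positive and decreasing on $\R$. The function $H(s)=\inf_r(F(r)-sr)$ is concave and continuous on $[-1,1]$, takes values in $[h_*,h]$, and has its maximum at $s_0$.

Fix an integer $k$ such that $\alpha_\pm:=k\gamma_\pm\ge6$. Let $\alpha(r)=\alpha_+$ for $r\ge0$ and $\alpha(r)=\alpha_-$ for $r<0$. We use the weights
\begin{align*}
\omega(t)&=\br t^{-2}\br r^{2-\alpha(r)},\\
\fm_n(s)&=e^{nH(s/n)}\min(1,n-s)^{\alpha_+-1}\min(1,n+s)^{\alpha_--1},
\end{align*}
with $\fm_n(s)=0$ for $|s|\ge n$.

\section{Construction of densities}\label{sec:dens}

In this section we approximate $Re^{nF}$, for a given holomorphic function $R$, by the Laplace transform of a function supported in $[-n,n]$. The estimates are expressed in terms of
\[
D(t)=F(r)-\re F(t).
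\]

\begin{lem}\label{lem:domain}
If $L$ is large enough and $\delta>0$ is then small enough, $F$ extends holomorphically to a neighborhood of the closure of
$\Omega=\{|r|>L\}\cup\{|y|<\delta\}$, and
\[
cF''(r)\min(y^2,\br r^2)\le D(t)\le h_*/10\qquad\text{on }\Omega.
\]
\end{lem}

\begin{proof}
Both $D$ and $\partial_yD$ vanish on the real axis, and $\partial_y^2D=\re F''$. For large $r$ we have $D(t)=q_+(r)-\re q_+(t)$, which tends to $0$ uniformly in $y$. By Cauchy's estimates, \eqref{eq:ends} may be differentiated in sectors. Hence $\re F''(t)\ge cF''(r)$ when $|y|\le r/(\gamma_++2)$ and $r$ is large, which gives the lower bound there. For larger $|y|$, \eqref{eq:ends} gives $|q_+(t)|\le(1-c)q_+(r)$, so that $D(t)\ge cq_+(r)\ge c\br r^2F''(r)$. The left half-plane is symmetric. For $|r|\le L$ it suffices to take $\delta$ small, since $F''>0$.
\end{proof}

We fix $\Omega$, taking $L\ge1$ so large that for $r\ge L$ we also have
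\begin{equation}\label{eq:L}
|q_\pm(t)|\le2c_\pm|t|^{-\gamma_\pm},\quad q_\pm(-r)\ge r+h_*,\quad F(\pm r)\mp s_0r\ge h+h_*.
\end{equation}
The slopes $F'(r')$ with $|r'|\le L+2$ form a compact subset of $(-1,1)$. By convexity it follows that for all large $n$, all $|r'|\le L+2$ and all real $r$,
\begin{equation}\label{eq:convex}
n\big(F(r')+F'(r')(r-r')\big)\le nF(r)-2|r|+C.
\end{equation}

Let $\Xi=\Omega\cap\{|r|\le L+2,\ |y|\ge\delta/3\}$, and fix $\eps>0$ such that $D\ge8\eps$ on $\Xi$. In particular $\eps\le h_*/80$. Fix a smooth function $\chi\colon\mathbb C\to[0,1]$ with bounded gradient that is even in $y$, is supported in $\Omega$, and equals $1$ on $\Omega\setminus\Xi$.

Let $\cB$ be the space of holomorphic functions $R$ on $\Omega$ that are real on $\R$ and satisfy $|R|\le C\omega$ for some $C$. It carries the norms
\[
\|R\|_n=\sup_{\Omega}\,|R|\,e^{-nD}/\omega,
\]
which decrease with $n$.

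\begin{lem}\label{lem:approx}
There is a constant $C$ with the following property. For every large $n$ and every $R\in\cB$ there is a continuous function $\sigma\colon\R\to\R$ such that
\begin{enumerate}[\rm(a)]
\item $|\sigma|\le C\|R\|_{n/2}\,\fm_n$;
\item $R-e^{-nF}\hat\sigma$ vanishes at $0$, and $\|R-e^{-nF}\hat\sigma\|_n\le Ce^{-4\eps n}\|R\|_{n/2}$;
\item for all real $r$ and $s$, the number $2\pi e^{sr-nF(r)}\sigma(s)$ differs from
\[
\int_\R\chi(t)R(t)e^{n(F(t)-F(r))-isy}\,dy
\]
by at most $Ce^{-4\eps n-|r|}\|R\|_{n/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume that $\|R\|_{n/2}=1$. Then $|Re^{nF}|\le\omega e^{nF(r)}$ on $\Omega$, and
\begin{equation}\label{eq:collar}
|Re^{nF}|\le C\br t^{-2}e^{nF(r)-4\eps n-|r|}\qquad\text{on }\Xi.
\end{equation}
Let $f=Re^{nF}\bar\partial\chi$, which is supported in $\Xi$. Fix a smooth function $\vartheta\ge0$ of integral $1$ supported in $[-1,1]$, so that $|\hat\vartheta(t)|\le Ce^{|r|}\br t^{-5}$. Define
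\[
U(t)=\frac1\pi\int_\Xi\frac t\zeta\,\hat\vartheta(t-\zeta)\,e^{nF'(\re\zeta)(t-\zeta)}\,\frac{f(\zeta)}{t-\zeta}\,dA(\zeta),
\]
where $dA$ is area measure. The factor in front of $f(\zeta)/(t-\zeta)$ is entire in $t$ and equals $1$ at $t=\zeta$. Hence $\bar\partial U=f$. Also $U(0)=0$ and $U(\bar t)=\overline{U(t)}$.

For $\zeta\in\Xi$ we have $|t/\zeta|\le C\br{t-\zeta}$ and $\br\zeta^{-2}\le2\br t^{-2}\br{t-\zeta}^2$. Since $\br w^{-2}|w|^{-1}$ is integrable over the plane, \eqref{eq:convex} and \eqref{eq:collar} give
\begin{equation}\label{eq:U}
|U(t)|\le C\br t^{-2}e^{nF(r)-4\eps n-|r|}\qquad\text{on }\mathbb C.
\end{equation}
Thus $\Phi=\chi Re^{nF}-U$ is entire, real on $\R$, and bounded by $C\omega e^{nF(r)}$. Set
\[
\sigma(s)=\frac1{2\pi}\int_\R\Phi(t)e^{-st}\,dy.
\]
This does not depend on $r$, by Cauchy's theorem, and so
\begin{equation}\label{eq:sigma}
|\sigma(s)|\le C\br r^{1-\alpha(r)}e^{nF(r)-sr}\qquad\text{for every }r\in\R.
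\end{equation}
Letting $r\to\pm\infty$ shows that $\sigma(s)=0$ for $|s|\ge n$. By Fourier inversion $\hat\sigma=\Phi$. Now (b) and (c) follow from \eqref{eq:collar} and \eqref{eq:U}.

To prove (a), let $r_s$ solve $nF'(r_s)=s$. If $|s|\le n-1$, use \eqref{eq:sigma} with $r=r_s$. If $n-1<s<n$, then $r_s>0$, and we use $r=\max(r_s,1/(n-s))$. Since $q_+$ is decreasing,
\[
nF(r)-sr=nh_++nq_+(r)+(n-s)r\le nH(s/n)+1,
\]
and (a) follows. The other endpoint is symmetric.
\end{proof}

\begin{lem}\label{lem:positive}
Let $\psi\in\cB$ be positive on $\R$, and suppose that $t^{\alpha_\pm}\psi(\pm t)$ have positive limits in sectors. For every large $n$, the function $\sigma$ given by Lemma \ref{lem:approx} for $R=\psi$ is a positive multiple of a density on $[-n,n]$.
\end{lem}

\begin{proof}
Given $|s|<n$, choose $r$ with $s=nF'(r)-r/\br r^2$, and put $\Lambda=n\br r^2F''(r)$. The integral in Lemma \ref{lem:approx}(c) is the real number
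\[
\mathcal I=\int_\R\chi(t)\psi(t)\exp\Big(n\big(F(t)-F(r)-iyF'(r)\big)+iyr/\br r^2\Big)dy.
\]
As $\psi(r)$ is comparable to $\omega(r)$, the modulus of the integrand is at most $C\psi(r)(1+y^2/\br r^2)^{-1}e^{-nD(t)}$. We claim that
\begin{equation}\label{eq:saddle}
\mathcal I\ge c\,\psi(r)\br r(1+\Lambda)^{-1/2}
\end{equation}
for all large $n$ and all $r$. It suffices to check this along sequences with $n\to\infty$ for which $r$ and $\Lambda$ have finite or infinite limits.

Suppose that $\Lambda\to\infty$, and substitute $y=v\br r/\sqrt\Lambda$. For fixed $v$, the quantities $\chi(t)$, $\psi(t)/\psi(r)$ and $F''(t)/F''(r)$ tend to $1$, locally uniformly in $v$. This follows from continuity if $r$ is bounded, and from the asymptotics in sectors otherwise. So the integrand divided by $\psi(r)$ tends to $e^{-v^2/2}$. By Lemma \ref{lem:domain} it is dominated by
\[
C(1+v^2/\Lambda)^{-1}e^{-c\min(v^2,\Lambda)}\le C(1+v^2)^{-1}.
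\]
Hence $\mathcal I\sqrt\Lambda/(\psi(r)\br r)\to\sqrt{2\pi}$.

Suppose that $\Lambda$ has a finite limit. Then $|r|\to\infty$, say $r\to+\infty$, and $nq_+(r)$ tends to some $\lambda\in[0,\infty)$. Substituting $y=vr$ and writing $w=1+iv$, dominated convergence gives
\[
\frac{\mathcal I}{r\psi(r)}\to\int_\R w^{-\alpha_+}\exp\big(\lambda(w^{-\gamma_+}-1)+(1+\gamma_+\lambda)(w-1)\big)\,dv.
\]
For $a>1$ and $b>0$, the integral $\int w^{-a}e^{bw}\,dv$ is a positive multiple of $b^{a-1}$, by Laplace inversion. Expanding $\exp(\lambda w^{-\gamma_+})$ in its power series shows that the limit is positive. This proves \eqref{eq:saddle}.

Since $\Lambda\le Cn$, the error in Lemma \ref{lem:approx}(c) is less than $\mathcal I/2$ for large $n$. As $nF(r)-sr\ge0$, we get $\sigma(s)\ge c_n\br r^{1-\alpha(r)}$ with $c_n>0$. Finally, the equation defining $r$ gives $n-|s|\le C_n/\br r$. So $\sigma$ is bounded below by a multiple of a power of $n-|s|$.
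\end{proof}

\section{Construction of the potential}\label{sec:renewal}

Let $\kappa=\min(\eps/10,\,h-h^*)$. The construction has parameters $N$ (large), $\eta$ (small) and $K$ (large), which will be fixed in this order.

\begin{lem}\label{lem:code}
For arbitrarily large $N$ there is a set of at least $e^{N(h-\kappa/2)}$ loops of length $N$ whose occurrences in any point of $X$ are pairwise disjoint.
\end{lem}

\begin{proof}
Take distinct prime loops $\mathsf a$ and $\mathsf b$, and consider the words
\[
\mathsf a^{l+1}\,\mathsf b\,u_1\,\mathsf b\,u_2\cdots\mathsf b\,u_j\,\mathsf b,
\]
where the $u_i$ are arbitrary loops of length $l$. There are at least $(ce^{hl})^j$ of them, which is enough if $l$ and then $j$ are large. Read such a word as a sequence of prime loops. Every suffix ends with $\mathsf b$, every prefix ending with $\mathsf b$ begins with $\mathsf a^{l+1}$, and $\mathsf a^{l+1}$ occurs only at the start. So no proper suffix of one of the words is a prefix of one of them.
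\end{proof}

We select some of these loops, call them \emph{cells}, and attach labels to them. Put
\[
B=\lceil e^{Nh_*/4}\rceil,\qquad\beta_\pm=e^{Nh_\pm}/B^2.
\]
Every cell has a \emph{color} in $\{1,\dots,2k+1\}$, a \emph{nominal energy}, and a \emph{public digit} in $\{0,\dots,B-1\}$.
\begin{itemize}
\item The colors $1,\dots,k$ have sign $+$, and the colors $k+1,\dots,2k$ have sign $-$. These colors are \emph{cold}. A cold cell of sign $\pm$ has nominal energy $\pm N$. It also has a \emph{letter} in $\{0,\dots,\lfloor\beta_\pm\rfloor\}$ and a \emph{private digit} in $\{0,\dots,B-1\}$. There is one cell for each cold color, letter and pair of digits.
\item The color $2k+1$ is \emph{warm}. For each integer $j\in[-N,N]$ and each public digit there are $\lfloor e^{N(H(j/N)-\kappa)}/B\rfloor$ warm cells of nominal energy $j$.
\end{itemize}
A cold color of sign $\pm$ has at most $2e^{Nh_\pm}$ cells, so Lemma \ref{lem:code} supplies enough loops when $N$ is large. Let $N_i$ be the number of cells of color less than $i$, and let $N_c=N_{2k+1}$ be the number of cold cells.

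A \emph{chain} is a concatenation of cells, possibly empty, with non-decreasing colors. A \emph{$K$-string} is any concatenation of $K$ cells. A \emph{gap} is a loop that does not begin with a cell, ends with a $K$-string, and contains no other occurrence of a $K$-string. Every gap is longer than $KN$. A \emph{piece} is a word of one of two types:
\begin{enumerate}[I.]
\item $u\mathsf c$, where $u$ is a non-empty chain and $\mathsf c$ is a cell of lower color than the last cell of $u$;
\item $uw$, where $u$ is a chain and $w$ is a gap.
\end{enumerate}

Pieces can be recognized locally. Call an occurrence of a cell in $x\in X$ \emph{active} if it immediately follows a $K$-string. An active cell is \emph{closing} if it immediately follows an active cell of higher color that is not closing. This recursion terminates within $2k+1$ steps. We place a \emph{cut} after each closing cell, and after each $K$-string that does not immediately follow a cell. All these notions are determined by a window of bounded size.

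\begin{lem}\label{lem:parse}
The word between two consecutive cuts is a piece. In any bi-infinite concatenation of pieces, the cuts are exactly the junctions.
\end{lem}

\begin{proof}
A cut follows a $K$-string whose last cell is closing or inactive. So the cells that follow the cut without interruption are active, and the first of them is not closing. They form a chain until one of two things happens. If the color drops, that cell is closing and we have a piece of type I. If we reach a position at which no cell begins, the next cut is at the end of the first subsequent $K$-string, and we have a piece of type II.

Conversely, in a concatenation of pieces every piece follows a $K$-string. Hence all cells outside the gaps are active. No cell straddles an end of a gap, and a gap does not begin with a cell. So any $K$-string ending in a gap is its final one, this $K$-string does not follow a cell, and no cell of a gap is active. By the recursion, the closing cells are exactly the last cells of the pieces of type I.
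\end{proof}

Let $G_n$ be the number of gaps of length $n$. Order them lexicographically, reading from right to left, and let $\rk(w)\in\{0,\dots,G_n-1\}$ be the position of $w$. In the next lemma the constants may depend on $K$.

\begin{lem}\label{lem:gaps}
Let $K$ be large. The series $\sum G_nz^n$ is rational, and $G_n\sim c\lambda^n$ for some $\lambda\in(1,e^h)$. There is $\theta<1$ such that
\[
\big|\rk(w)/G_{|w|}-\rk(w')/G_{|w'|}\big|\le C\theta^i
\]
whenever the gaps $w$ and $w'$ share their last $i$ symbols.
\end{lem}

\begin{proof}
Let $X'$ be the subshift of finite type consisting of the points with no $K$-string. Fix a prime loop $\mathsf p$ longer than $N$. No cell overlaps a prime loop longer than $N$.

Let $v$ be a word in a point of $X'$. Continue $v$ to the right along that point until it reaches $o$. If this does not happen within $N+1$ steps, proceed from there to $o$ by a shortest path. Doing the same on the left, we obtain a loop $\bar v$ that contains $v$, contains no $K$-string, and has $|\bar v|\le|v|+C$. Loops without $K$-strings can be joined by copies of $\mathsf p$ without creating one, and for large $K$ there are such loops of two consecutive lengths. So $X'$ is mixing and has more than one point. Its entropy $\log\lambda$ is thus positive, and it is less than $h$ because $X'\ne X$ \cite[Corollary 4.4.9]{LiM}.

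Let $\mathbf A$ be the transition matrix on the words of length $KN$ that are not $K$-strings. It has a single non-trivial irreducible component, which is primitive. Hence $\mathbf A^n=\lambda^n\mathbf P+O(\lambda_1^n)$ for a matrix $\mathbf P$ and some $\lambda_1<\lambda$. A gap with its last symbol removed is a path for $\mathbf A$, subject to conditions on its first and last vertices. So $G_n$ is a fixed linear combination of the entries of $\mathbf A^{n-KN-1}$. This gives rationality and $G_n=c\lambda^n+O(\lambda_1^n)$. The coefficient is positive because $\mathsf p\bar v\mathsf p$ followed by a $K$-string is always a gap.

Similarly, for $j>KN$ there are $O(\lambda^j)$ possible endings of length $j$, and the number of gaps of length $n\ge j$ with a given ending is a sum of entries of $\mathbf A^{n-j}$. Thus for any set of such endings, the proportion of gaps of length $n$ that end in this set is a constant independent of $n$ plus $O((\lambda_1/\lambda)^{n-j})$. For a single ending the proportion is $O(\lambda^{-j})$. Apply this with $j=\lfloor i/2\rfloor$ to the common ending of $w$ and $w'$ and to the set of endings that precede it.
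\end{proof}

We now define the energy $E$, beginning with chains. Given a list of $l\ge0$ cells whose digits, read from right to left, are $d_1,\dots,d_l$, the \emph{number read} from these digits is $\sum_jd_jB^{-j}+\frac12B^{-l}$. As the digits vary, it runs over the midpoints of $B^l$ equal subintervals of $[0,1]$. Fix an integer $m>\max\gamma_\pm$, and let $\varrho$ be the density on $[0,1]$ proportional to $s^m(1-s)^m$.

Consider a word in cells of one cold color, and let $\beta$ be the corresponding $\beta_\pm$. Take the greedy expansion
\[
1=\sum_{n\ge1}a_n\beta^{-n},\qquad a_1=\lfloor\beta\rfloor,\quad0\le a_n\le\lfloor\beta\rfloor.
\]
The sequence of letters of the word splits uniquely into \emph{syllables} $0^{n-1}j$ with $j\ne0$, followed by a final string of zeros. Such a syllable has \emph{size} $n$. It is \emph{sound} if $j\le a_n$, and \emph{faulty} otherwise.

The \emph{source} of a faulty syllable consists of the cells between it and the preceding faulty syllable, or the start of the word if there is none. If the preceding faulty syllable has strictly larger size, its cells are included in the source as well. Different sources are disjoint. The \emph{penalty} of a faulty syllable of size $n$ is $2^{-n}Q_\varrho(\xi)$, where $\xi$ is the number read from the private digits of its source.

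The energy of a cold word of one color and of sign $\pm$ is $\pm$(its length minus the sum of its penalties). The energy of a warm word is the sum of its nominal energies. The energy $E(u)$ of a chain is the sum of the energies of its maximal one-color subwords. It does not depend on the public digits. We write $\xi(u)$ for the number read from the public digits of $u$.

The remaining energy of a piece is drawn from a density. Let $\rho_a$ be a smooth non-negative function of integral $1$ supported in $[Ns_0-1,Ns_0+1]$. Let $\rho_b$ be the density on $[-N,N]$ proportional to $(N-s)^{\alpha_+-1}(N+s)^{\alpha_--1}$. Put
\[
\rho_0=(1-\eta)\rho_a+\eta\rho_b,\qquad n_j=2^jKN,\qquad l_j=2^jK-1.
\]
We take $K$ so large that $\sum_{j\ge1}e^{-\kappa n_j}\le\frac12$. An \emph{admissible choice} consists of the following data.
\begin{itemize}
\item For each $j\ge1$ and each word $v$ of $l_j$ warm cells, a continuous real function $\rho_{j,v}$ that depends only on $j$ and $E(v)$ and satisfies
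\begin{equation}\label{eq:adm}
\int\rho_{j,v}=0,\qquad|\rho_{j,v}|\le e^{-\kappa n_j}\rho_0.
\end{equation}
\item For each $n\ge n_0$, a density $\nu_n$ on a subinterval of $[-n,n]$, such that $\nu_n(\,\cdot+ns_0)$ is independent of $n$ for large $n$.
\end{itemize}
For a chain $u$ let $\rho_u=\rho_0+\sum\rho_{j,v}$, the sum being over the pairs $(j,v)$ such that $u$ ends with $v$. This is a density on $[-N,N]$, and $\rho_u\ge\rho_0/2$. Define
\begin{equation}\label{eq:energy}
\begin{aligned}
E(u\mathsf c)&=E(u)+Q_{\rho_u}(\xi(u)),\\
E(uw)&=E(u)+Q_{\nu_n}\Big(\frac{\rk(w)+\xi(u)}{G_n}\Big),\qquad n=|w|.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:holder}
For every admissible choice there is a H\"older potential $\phi$ such that, for each real $t$, the number $p_\phi(t)$ is the unique solution $p$ of $\sum_ve^{tE(v)-p|v|}=1$. The sum is over all pieces.
\end{lem}

\begin{proof}
Let $X_0$ be the dense set of points with infinitely many cuts in both directions. For $x\in X_0$ we distribute the energy of each piece over its sites. The nominal energy of a cell in the chain is spread evenly over that cell. Each penalty is placed, with its sign, on the last site of its syllable. The term $Q_{\rho_u}(\xi(u))$ is placed on the last site of the closing cell. Each site of a gap receives $s_0$, and its last site also receives $Q_{\nu_n}(\cdots)-ns_0$. Let $\phi(x)$ be the total amount placed on site $0$.

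Suppose that $x,x'\in X_0$ agree on $[-4iN-C,4iN+C]$, where $C$ is so large that cells, active cells, closing cells and cuts agree on $[-4iN,N]$. We show that $\phi(x)-\phi(x')$ is exponentially small in $i$. Only the contributions to last sites can differ.

Suppose a syllable ends at $0$. If its size exceeds $i$ in one point, then it does in both, and any penalty is at most $2^{-i}$. Otherwise it is the same syllable in both points, of size $n\le i$. If it is faulty, collect its source from right to left, one syllable at a time. While fewer than $i$ cells have been collected, there are three possibilities. The one-color word may begin here in both points. The next syllable may have size at most $i$, and then it is the same in both points and is treated in the same way. Or it may have size greater than $i\ge n$ in both points, and then it belongs to both sources, whether it is sound or faulty. Thus the sources coincide or share their last $i$ cells, and \eqref{eq:quantile} applies.

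Suppose a closing cell ends at $0$. The preceding chains $u$ and $u'$ coincide or share their last $i$ cells. So $|\xi(u)-\xi(u')|\le B^{-i}$ and $\|\rho_u-\rho_{u'}\|_{L^1}\le2\sum_{l_j>i}e^{-\kappa n_j}$, and \eqref{eq:quantile} applies again.

Suppose a gap ends at $0$. The functions $Q_{\nu_n}-ns_0$ are H\"older, and they coincide for large $n$. If the gap has length at most $iN$, it is the same in both points, and $|\xi(u)-\xi(u')|\le B^{-i}$. Otherwise we use Lemma \ref{lem:gaps}.

Hence $\phi$ extends to a H\"older function on $X$. Let $Z_n$ be the sum of $\exp\big(t\sum_{j<n}\phi(T^jx)\big)$ over the points with $T^nx=x$ and a cut just before site $0$. The last condition defines a non-empty clopen set. By mixing and the Gibbs property \cite{Bo}, $Z_n$ is comparable to $e^{np_\phi(t)}$ for large $n$. By Lemma \ref{lem:parse},
\[
1+\sum_{n\ge1}Z_ne^{-np}=\sum_{j\ge0}\Big(\sum_ve^{tE(v)-p|v|}\Big)^j.
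\]
So the inner sum is less than $1$ for $p>p_\phi(t)$ and tends to $1$ as $p\downarrow p_\phi(t)$. The claim follows from monotone convergence and strict monotonicity in $p$.
\end{proof}

\section{Generating functions}\label{sec:gf}

In this section constants may depend on $N$ and $\eta$ unless we say otherwise. They never depend on $K$ or on the admissible choice.

For real $t$, let $\Gamma_i(t)=\sum_ue^{tE(u)-|u|F(t)}$, where $u$ runs over all words in cells of color $i$, including the empty word. The same sum over all chains is $\Gamma=\prod_i\Gamma_i$. Put $\Pi_i=1/\Gamma_i$ and $\Pi=1/\Gamma$.

We record two bounds, valid for large $N$ and all real $r$:
\begin{equation}\label{eq:cell}
e^{-Nq_\pm(r)}\max(1,e^{-r})\le1,\qquad\sum_{\mathsf c\text{ warm}}e^{rE(\mathsf c)-NF(r)}\le\tfrac12.
\end{equation}
The first holds because $q_\pm(r)\ge q_\pm(0)+(1-|s_0|)|r|$ for $r<0$. The sum in the second is at most $(2N+1)e^{-\kappa N}$, by the definition of $H$.

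\begin{lem}\label{lem:Pi}
Let $N$ be large. Then $\Gamma(r)\le C\br r^{\alpha(r)}$ on $\R$, with $C$ independent of $N$. Each $\Pi_i$ extends to a bounded holomorphic function on $\Omega$, and $\Pi_i(\pm t)$ have limits in sectors. Moreover, $t^{\alpha_\pm}\Pi(\pm t)$ have positive limits in sectors, and
\begin{equation}\label{eq:Pi}
\frac{\br t}{\br r}\,|\Pi(t)|\le C\omega(t)\qquad\text{on }\Omega.
\end{equation}
\end{lem}

\begin{proof}
For the warm color, $\Pi_i=1-\sum_{\mathsf c}e^{tE(\mathsf c)-NF(t)}$. By \eqref{eq:cell} this is bounded on $\Omega$ and at least $\frac12$ on $\R$. It has limits as $r\to\pm\infty$, to which only the cells of energy $\pm N$ contribute.

By symmetry it remains to treat a cold color of sign $+$. We drop the subscript $+$ and put
\[
z=B^2e^{N(t-F(t))}=\beta^{-1}e^{-Nq(t)},\qquad g=\sum_na_nz^n.
\]
On $\Omega$ we have $|\beta z|\le e^{Nh_*/10}\le B/2$ and $|z|\le2^{-m-1}$. Let $g_l$ be the number of sequences of sound syllables of total size $l$. Then $\sum g_lz^l=1/(1-g)$ for real $t$, and $g_l\le\beta^l$ by induction. There are $b_n=\lfloor\beta\rfloor-a_n$ faulty syllables of size $n$, and $b_1=0$. Define
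\[
A(n',n)=b_nz^n\sum_{l\ge0}g_lz^l\,\hat\varrho^{[B^{l+n'}]}(-2^{-n}t).
\]
Since the sources are disjoint, summing over the digits gives
\begin{equation}\label{eq:Gamma}
\Gamma_i=\frac1{(1-z)(1-g)}\sum_{p\ge0}\ \sum_{d_1,\dots,d_p}\ \prod_{j=1}^pA(d_j',d_j).
\end{equation}
Here the $d_j$ are the sizes of the successive faulty syllables, $d_j'=d_{j-1}$ if $j>1$ and $d_{j-1}>d_j$, and $d_j'=0$ otherwise.

First let $t$ be real. Then $g\le\beta z\le e^{-q(t)}$, so $1-g\ge c\br t^{-\gamma}$ for $t\ge0$ and $1-g\ge c$ for $t<0$. Integration by parts gives
\begin{equation}\label{eq:varrho}
|\hat\varrho(-2^{-n}t)|\le C2^{mn}\br t^{-m}\qquad\text{whenever }\re t\ge0.
\end{equation}
We use \eqref{eq:round}, together with \eqref{eq:varrho} for $t\ge0$ and \eqref{eq:cell} for $t<0$, to obtain
\begin{equation}\label{eq:small}
\sum_n\sup_{n'}A(n',n)\le\frac2{1-g}\sum_{n\ge2}\beta z^n\hat\varrho(-2^{-n}t)\le\frac C\beta\le\frac14.
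\end{equation}
None of these constants depends on $N$. Hence $\Gamma_i(t)\le C\br t^\gamma$ for $t\ge0$ and $\Gamma_i(t)\le C$ for $t<0$. This proves the bound on $\Gamma$.

To continue $\Pi_i$ to $\Omega$, write $A(n',n)=A^*(n)/(1-g)+V(n',n)$, where
\begin{align*}
A^*(n)&=b_nz^n\hat\varrho(-2^{-n}t),\\
V(n',n)&=b_nz^n\sum_{l\ge0}g_lz^l\big(\hat\varrho^{[B^{l+n'}]}-\hat\varrho\big)(-2^{-n}t).
\end{align*}
By \eqref{eq:round} the last series converges locally uniformly on $\Omega$. In \eqref{eq:Gamma}, replace each $A(d_j',d_j)$ by $A(0,d_j)+\big(V(d_j',d_j)-V(0,d_j)\big)$ and expand. By \eqref{eq:small} the expanded series converges absolutely for real $t$. Splitting each product before every factor $A(0,d_j)$ turns it into a geometric series, and we find $\Pi_i=(1-z)(1-g-S)$ with
\begin{multline*}
S=\sum_{p\ge1}\ \sum_{d_1>\dots>d_p}\big(A^*(d_1)+(1-g)V(0,d_1)\big)\\
\times\prod_{j=2}^p\big(V(d_{j-1},d_j)-V(0,d_j)\big).
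\end{multline*}
The sizes in this sum are distinct, so it converges even where $V$ is large. Indeed, if $|V(n',n)|\le2^{-n}Y$ for all $n',n$ and some $Y\ge1$, the sum of the absolute values of the products over $j\ge2$ is at most
\begin{equation}\label{eq:product}
\prod_{n\ge1}(1+2^{1-n}Y)\le\exp\big(C(1+\log Y)^2\big).
\end{equation}
Hence $\Pi_i$ is holomorphic on $\Omega$, and bounded on its bounded subsets.

For $r\le-L$, \eqref{eq:L} gives $|\beta z|\le e^{-N|r|}$. The Laplace transforms above are bounded by $e^{|r|}$, so $A^*(n)$ and $V(n',n)$ are $O(2^{-n}e^{-|r|})$. Thus $\Pi_i$ is bounded there and tends to $1$ as $r\to-\infty$.

For $r\ge L$ we have $|1-g|\le C|t|^{-\gamma}$, because $g=1$ at $z=1/\beta$. Also $\sum_n|A^*(n)|\le C|t|^{-m}$ by \eqref{eq:varrho}. By \eqref{eq:round},
\[
|V(n',n)|\le C2^{-n}\sum_{l\ge0}|\beta z|^l\min\big(2,B^{-l}|t|/r\big)\le C2^{-n}\big(1+\log(|t|/r)\big).
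\]
For the last inequality, note that $|\beta z|^l\le\exp(Cl|t|^{-\gamma})$ is bounded for $l\le1+\log_B(|t|/r)$, and that the later terms decrease geometrically. Together with \eqref{eq:product} this gives
\[
|\Pi_i(t)|\le C|t|^{-\gamma}(|t|/r)^{\gamma/2}=C(r|t|)^{-\gamma/2}.
\]
In sectors, the bound \eqref{eq:product} stays bounded, and $\sum_n|V(0,n)|\to0$ by dominated convergence, since $\varrho$ and $\varrho^{[J]}$ have no mass at $0$. Hence $\Pi_i\sim(1-1/\beta)(1-g)\sim ct^{-\gamma}$ in sectors.

Multiplying over all colors gives the asymptotics of $\Pi$ and the bound $|\Pi(t)|\le C(\br r\br t)^{-\alpha(r)/2}$. This implies \eqref{eq:Pi} because $\alpha_\pm\ge6$.
\end{proof}

Let $W_n(t)=\sum_{|v|=n}e^{tE(v)-nF(t)}$, the sum being over pieces. Let $\overline W_n$ be the same sum with each factor $e^{tQ_\rho(\cdots)}$ that comes from \eqref{eq:energy} replaced by $\hat\rho(t)$, where $\rho$ is $\rho_u$ or $\nu_{|w|}$. Define $W_n^0$ and $\overline W{}^0_n$ in the same way, but using only the pieces of type I and taking every $\rho_u$ equal to $\rho_0$. These last two functions do not depend on $K$.

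\begin{lem}\label{lem:rounding}
For large $N$ and every admissible choice,
\[
|W_n-\overline W_n|+|W^0_n-\overline W{}^0_n|\le Cn^2e^{-nh_*/5}\,\frac{|t|}{\br r}\,e^{nD(t)}\qquad\text{on }\Omega.
\]
\end{lem}

\begin{proof}
Each cell carries at most one penalty, and a penalty is at most $1$. By \eqref{eq:cell}, the sum of $e^{rE(u)-|u|F(r)}$ over the chains of $l$ cells is therefore at most $(4k+1)^l$.

Consider the pieces of length $n$ whose chain has $l$ cells, and put $n'=n-lN$. For type I, averaging over the public digits of $u$ replaces $e^{tQ_{\rho_u}(\xi(u))}$ by $\hat\rho_u^{[B^l]}(t)$, and there are at most $N_c$ choices of $\mathsf c$. For type II, averaging over these digits and summing over $w$ gives $G_{n'}\hat\nu_{n'}^{[G_{n'}B^l]}(t)$. Now
\[
\int_{-n'}^{n'}e^{rs}\,ds\le\frac{Cn'}{\br r}\,e^{n'(F(r)-h_*)}.
\]
So by \eqref{eq:round} these pieces contribute at most
\[
Cn'\Big(\frac{4k+1}B\Big)^le^{-n'h_*}\frac{|t|}{\br r}\,e^{nD(t)}
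\]
to either difference. Since $(4k+1)/B\le e^{-Nh_*/5}$, summing over $l$ proves the lemma.
\end{proof}

\begin{lem}\label{lem:psi}
If $N$ is large and $\eta$ is then small, the function $\psi=\Pi\cdot\big(1-\sum_nW^0_n\big)$ extends from $\R$ to a function satisfying the hypotheses of Lemma \ref{lem:positive}.
\end{lem}

\begin{proof}
On $\R$ we have $\sum W^0_n\le2N_c\Gamma e^{-NF}\hat\rho_0$ by \eqref{eq:round}. By Lemma \ref{lem:Pi} and \eqref{eq:convex} with $r'=0$,
\[
N_c\Gamma(r)e^{-NF(r)}\hat\rho_a(r)\le Ce^{N(h^*-h)}\br r^{\alpha(r)}e^{-|r|},
\]
with $C$ independent of $N$. This is at most $\frac18$ for large $N$. Two integrations by parts show that $e^{-NF}\hat\rho_a$ and $e^{-NF}\hat\rho_b$ belong to $\cB$. In particular $\Gamma e^{-NF}\hat\rho_b$ is bounded on $\R$. So for small $\eta$ we have $\sum W_n^0\le\frac12$, and $\psi\ge\Pi/2$ on $\R$.

The chains whose last cell has color $i$ contribute $\Gamma_1\cdots\Gamma_{i-1}(\Gamma_i-1)$ to $\Gamma$. Hence
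\[
\psi=\Pi-e^{-NF}\hat\rho_0\sum_iN_i(1-\Pi_i)\prod_{j>i}\Pi_j-\Pi\sum_n(W_n^0-\overline W{}^0_n).
\]
By Lemmas \ref{lem:Pi} and \ref{lem:rounding}, and because $D\le h_*/10$, the right side belongs to $\cB$. In sectors, the last series tends to $0$ by dominated convergence, since $\rho_0$ and $\rho_0^{[J]}$ have no mass at $\pm N$. Also $t^{\alpha_+}e^{-NF(t)}\hat\rho_0(t)$ has a limit in sectors, by Watson's lemma. So $t^{\alpha_+}\psi(t)$ has a limit in sectors, and it is positive because $\psi\ge\Pi/2$ on $\R$. The other end is symmetric.
\end{proof}

The last lemma of this section shows that the warm words can absorb any sufficiently small correction.

\begin{lem}\label{lem:correct}
Let $N$ be large, let $l$ be large depending on $N$, and put $n=(l+1)N$. Let $\sigma$ be a continuous real function with $\int\sigma=0$ and $|\sigma|\le\fm_n$. Then there are continuous real functions $\rho_v$, indexed by the words $v$ of $l$ warm cells and depending only on $E(v)$, such that
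\[
\int\rho_v=0,\qquad|\rho_v|\le Cne^{3\kappa n}\rho_0,\qquad N_c\sum_ve^{tE(v)}\hat\rho_v(t)=\hat\sigma(t).
\]
\end{lem}

\begin{proof}
Let $\Sigma(s)=\int_{-\infty}^s\sigma=-\int_s^\infty\sigma$. Since $\fm_n$ is increasing up to $ns_0$ and decreasing afterwards, $|\Sigma|\le2n\fm_n$. Take a smooth partition of unity $(\chi_j)_{|j|\le lN}$ on $\R$ with uniformly bounded derivatives. We require that $\chi_j$ be supported in $[j-1,j+1]$, except that the two extreme supports extend outward to infinity.

Let $\mathcal V_j$ be the set of words of $l$ warm cells with energy $j$. We can form such words from cells of energies $\lfloor j/l\rfloor$ and $\lceil j/l\rceil$. By uniform continuity of $H$, for large $N$ this gives
\[
\#\mathcal V_j\ge\exp\big(lN(H(j/lN)-2\kappa)\big).
\]
For $v\in\mathcal V_j$ define
\[
\rho_v(s)=\frac{(\chi_j\Sigma)'(s+j)}{N_c\,\#\mathcal V_j}.
\]
The first and third properties are immediate.

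The function $\rho_v$ is supported in $[-1,1]$ if $|j|<lN$, in $[-1,N]$ if $j=lN$, and in $[-N,1]$ if $j=-lN$. In each case $\fm_n(s+j)\le Ce^{nH((s+j)/n)}\rho_0(s)$ on that interval, by the choice of $\rho_b$. Finally $|(s+j)/n-j/lN|\le2N/n$, so $nH((s+j)/n)\le lNH(j/lN)+\kappa n$ for large $l$. This gives the second property.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Conditions (i) and (ii) of Theorem \ref{thm:main} are necessary by the classical theory, since a function with power-law ends is not affine. Condition (iii) is necessary by Theorem \ref{thm:gap}, applied to $\phi$ and $-\phi$; that theorem is proved independently in Section \ref{sec:obs}. It remains to establish the following.

\begin{thm*}
If $F$ has power-law ends and satisfies {\rm(i)--(iii)}, then $F=p_\phi$ for some H\"older potential $\phi$ on $X$.
\end{thm*}

\begin{proof}
Fix $N$ and $\eta$ so that the lemmas of Section \ref{sec:gf} hold. This fixes $\psi$. By Lemma \ref{lem:holder}, it suffices to find $K$ and an admissible choice such that $\sum_nW_n=1$ on $\R$. We first choose the $\nu_n$ so that this nearly holds, and then remove the error using the $\rho_{j,v}$.

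Let $K$ be large, and recall that $n_0=KN$. For $n\ge n_0$, let $\sigma_n$ be given by Lemma \ref{lem:approx} for $R=\psi$, and put $\psi_n=e^{-nF}\hat\sigma_n$. Then
\begin{equation}\label{eq:psin}
\psi_n(0)=\psi(0),\qquad\|\psi-\psi_n\|_n\le Ce^{-4\eps n},
\end{equation}
with $C$ independent of $K$. Let $M$ be a large integer, to be chosen after $K$. For $n_0\le n\le M$ put
\[
\nu_n=\frac{\sigma_n}{\psi(0)e^{nh}}.
\]
This is a density on $[-n,n]$, by Lemma \ref{lem:positive}. With $\pi_n=G_ne^{-nh}/\psi(0)$, we have $G_ne^{-nF}\hat\nu_n=\pi_n\psi_n$. Lemma \ref{lem:holder} at $t=0$, for any admissible choice, says that
\[
\sum_nW_n^0(0)+\Gamma(0)\sum_nG_ne^{-nh}=1.
\]
Equivalently, $\sum_n\pi_n=1$.

For $n>M$ the densities must be translates of one another. Their total contribution would then in general have poles in $\Omega$, and we cancel these as follows. Put $z(t)=e^{s_0t-F(t)}$, which is bounded on $\Omega$. Let $\Delta$ be the denominator of $\sum G_nz^n$ in lowest terms. By Lemma \ref{lem:gaps}, it has no zeros in $|z|\le e^{-h}$. We have $|z(t)|\le e^{-h}$ for real $t$, and also for $|r|\ge L$ by \eqref{eq:L}. So $\Delta(z(t))$ has finitely many zeros in the closure of $\Omega$, none of them real.

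For each such zero $\zeta$ there is a probability measure on the two points $0$ and $\pi/|\im\zeta|$ whose Laplace transform vanishes at $\zeta$. Let $\tau$ be the convolution of these measures, taken with multiplicities, and let $[0,s_1]$ be the convex hull of its support. Fix an integer $L'\ge s_1/(1-|s_0|)$. Then $\hat\tau z^{L'}/\Delta(z)$ is holomorphic and bounded on $\Omega$.

Put $M'=M-L'$, and assume that $M'>\max(n_0,s_1)$. For $n>M$ let $\nu_n$ be the translate of $\nu_{M'}*\tau$ by $(n-M')s_0$. It is a density on a subinterval of $[-n,n]$. On $\R$ we have
\[
\sum_{n>M}G_ne^{-nF}\hat\nu_n=\Theta\psi_{M'},\qquad
\Theta=\frac{e^{-M'h}}{\psi(0)}\,\hat\tau z^{L'}\sum_{n>M}G_nz^{n-M}.
\]
For large $M$, the product of the last series with $\Delta(z)$ is a polynomial in $z$ of degree at most $\deg\Delta$, with coefficients $O(\lambda^M)$. So $\Theta$ extends holomorphically to $\Omega$, and since $\lambda<e^h$,
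\begin{equation}\label{eq:Theta}
\sup_\Omega|\Theta|\to0\qquad\text{as $M\to\infty$ with $K$ fixed.}
\end{equation}
Since $\Theta(0)=\sum_{n>M}\pi_n$, we obtain on $\R$
\begin{multline}\label{eq:gaperr}
\psi-\sum_nG_ne^{-nF}\hat\nu_n\\
=\sum_{n_0\le n\le M}\pi_n(\psi-\psi_n)+\Theta\cdot(\psi-\psi_{M'})+(\Theta(0)-\Theta)\psi.
\end{multline}

Now consider any functions $\rho_{j,v}$ that complete an admissible choice, and put
\begin{align*}
\Psi_j&=N_ce^{-n_jF}\sum_ve^{tE(v)}\hat\rho_{j,v},\\
\mathcal D_n&=\Pi\cdot\big((W_n-\overline W_n)-(W_n^0-\overline W{}^0_n)\big).
\end{align*}
The warm color is the highest. So the chains ending with a warm word $v$ are exactly the words $uv$ with $u$ an arbitrary chain, they have $E(uv)=E(u)+E(v)$, and any cold cell can close them. Therefore, on $\R$,
\[
\Pi\sum_n(\overline W_n-\overline W{}^0_n)=\sum_{j\ge1}\Psi_j+\sum_nG_ne^{-nF}\hat\nu_n,
\]
all series being absolutely convergent. Combining this with \eqref{eq:gaperr} gives
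\begin{equation}\label{eq:master}
\Pi\cdot\Big(1-\sum_nW_n\Big)=\sum_{n\ge n_0}\cE_n-\sum_{j\ge1}\Psi_j\qquad\text{on }\R,
\end{equation}
where
\begin{multline*}
\cE_n=-\mathcal D_n+\mathbf 1_{n\le M}\,\pi_n(\psi-\psi_n)\\
+\mathbf 1_{n=M'}\,\Theta\cdot(\psi-\psi_{M'})+\mathbf 1_{n=n_0}(\Theta(0)-\Theta)\psi.
\end{multline*}
Here we used that $\mathcal D_n=0$ for $n\le n_0$.

Each $\cE_n$ belongs to $\cB$ and vanishes at $0$. It involves only those $\rho_{j,v}$ with $n_j\le n$. By Lemma \ref{lem:rounding} and \eqref{eq:Pi}, $\|\mathcal D_n\|_n\le Cn^2e^{-nh_*/5}$, with $C$ independent of $K$ and of the admissible choice. In view of \eqref{eq:psin} and \eqref{eq:Theta}, if $K$ is large and $M$ is then large, we have
\begin{equation}\label{eq:En}
\|\cE_n\|_n\le e^{-3\eps n}\qquad\text{for all }n\ge n_0,
\end{equation}
however the $\rho_{j,v}$ are chosen.

We choose the $\rho_{j,v}$ by induction on $j$, in such a way that
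\[
R_j=\sum_{n_0\le n\le n_j}\cE_n-\sum_{1\le i\le j}\Psi_i
\]
belongs to $\cB$, vanishes at $0$, and satisfies $\|R_j\|_{n_j}\le e^{-\eps n_j}$. For $j=0$ this follows from \eqref{eq:En}. Suppose it holds for $j$, and put $n=n_{j+1}=2n_j$. Lemma \ref{lem:approx}, applied to $R_j$, gives a function $\sigma$ with $\int\sigma=0$ and $|\sigma|\le Ce^{-\eps n/2}\fm_n$. Lemma \ref{lem:correct} then gives functions $\rho_{j+1,v}$ of integral zero such that $\Psi_{j+1}=e^{-nF}\hat\sigma$ and
\[
|\rho_{j+1,v}|\le Cne^{(3\kappa-\eps/2)n}\rho_0\le e^{-\kappa n}\rho_0.
\]
So \eqref{eq:adm} holds. Since the norms decrease with $n$,
\[
\|R_{j+1}\|_n\le\|R_j-\Psi_{j+1}\|_n+\sum_{n/2<n'\le n}\|\cE_{n'}\|_{n'}\le Ce^{-3\eps n/2}\le e^{-\eps n}.
\]
The constants in the last two displays depend on neither $j$ nor $K$, so one large value of $K$ makes both valid for every $j$. This completes the induction.

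On the real axis $D=0$, so $R_j\to0$ there. Hence the right side of \eqref{eq:master} vanishes. Since $\Pi>0$ on $\R$, we conclude that $\sum_nW_n=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Under either side of the equivalence, $F$ satisfies (i) and (ii), and $F(t)-tF'(t)\ge0$. This last function decreases as $t$ moves away from $0$, so it has finite limits $h_\pm$. Integrating $(F/t)'=-(F-tF')/t^2$ shows that $F$ has asymptotes with intercepts $h_\pm$. The functions $q_\pm$ are algebraic and positive, and they tend to $0$. They are given near infinity by convergent Puiseux series, so $F$ has power-law ends. Since $\min h_\pm=\inf(F-tF')$, Theorem \ref{thm:main} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jets}]
We have $f(t)-tf'(t)=h-\int_0^tsf''(s)\,ds$. So we can extend $f''$ to a function of the form $u(t)/(1+t^2)^2$, where $u$ is smooth, positive and equal to one constant for large $|t|$, in such a way that
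\[
\int_0^{\pm\infty}\frac{s\,u(s)}{(1+s^2)^2}\,ds<h.
\]
Regard $u$ as a smooth function of the angle $2\arctan t$. For a trigonometric polynomial $\tilde u$ in this angle, let $F$ solve $F''=\tilde u/(1+t^2)^2$ with $F(0)=h$ and $F'(0)=f'(0)$.

Prescribing the jets of $F$ on $I_0$ amounts to finitely many continuous affine conditions on $\tilde u\in C^n$, and $u$ satisfies them. A dense linear subspace meets every closed affine subspace of finite codimension in a dense set. So we can satisfy these conditions with $\tilde u$ arbitrarily $C^n$-close to $u$. Then $F$ is $C^n$-close to $f$ on $I$ and satisfies (i)--(iii). Since $F''$ is rational and asymptotic to $ct^{-4}$, the function $F$ has power-law ends with $\gamma_\pm=2$. Apply Theorem \ref{thm:main}.
\end{proof}

\section{Obstructions at infinity}\label{sec:obs}

We first prove the dichotomy for ground states of zero entropy.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
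By the Ma\~n\'e lemma (see \cite{Bou}), $\phi$ is cohomologous to a H\"older function that is bounded above by $\max_\mu\int\phi\,d\mu$. So we may assume that $\phi\le0$ and $\ell_+=0$. Let $Y$ be the non-empty subshift of points along whose orbits $\phi$ vanishes. Since $h_{\rm top}(Y)\le p_\phi(t)\to0$, it has zero entropy. Let $Y_n$ be the set of points of $X$ all of whose words of length $2n+1$ occur in $Y$. It is presented by a graph with $v_n=e^{o(n)}$ vertices, and $\phi\ge-C\theta^n$ on $Y_n$ for some $\theta<1$.

Suppose that every $Y_n$ has positive entropy. Then its graph has a vertex with two distinct first-return paths of length at most $v_n$, so $h_{\rm top}(Y_n)\ge(\log2)/v_n$. Hence
\[
p_\phi(t)\ge(\log2)/v_n-Ct\theta^n.
\]
Taking the least $n$ with $\theta^n\le t^{-2}$ gives $p_\phi(t)\ge t^{-o(1)}$.

Suppose instead that some $Y_n$ has zero entropy. Let $U$ be the set of $x$ such that $x_{-n}\ldots x_n$ does not occur in $Y$. It is compact and disjoint from $Y$. So for some $i$, the function $\sum_{|j|\le i}\phi\circ T^j$ is bounded above on $U$ by a negative constant. Hence $\int\phi\,d\mu\le-c\mu(U)$ for every invariant $\mu$, and $p_\phi(t)\le P_{\rm top}(-ct\mathbf 1_U)$ for $t\ge0$. The right side is the logarithm of the spectral radius of a matrix $\mathbf A+e^{-ct}\mathbf A'$, where $\mathbf A$ has spectral radius $e^{h_{\rm top}(Y_n)}=1$. Eigenvalues are locally H\"older continuous functions of the entries of a matrix, so $p_\phi(t)$ is exponentially small.
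\end{proof}

The second obstruction comes from the spectral theory of complex transfer operators. Let $\phi$ depend only on non-negative coordinates and be H\"older with rate $\theta$. The operators
\[
\cL_tf(x)=\sum_{Tx'=x}e^{t\phi(x')}f(x')
\]
form an entire family on the space of functions on the one-sided shift that are H\"older with rate $\theta$. By a theorem of Pollicott \cite[Theorem 10.2]{PP}, the spectrum of $\cL_t$ in the region $|\lambda|>\theta e^{p_\phi(r)}$ consists of isolated eigenvalues of finite multiplicity. Analytic perturbation theory \cite[Chapter VII, \S1]{Ka} then gives the following.
\begin{enumerate}
\item[$(*)$] Near any point of $\{(t,\lambda)\colon|\lambda|>\theta e^{p_\phi(r)}\}$, the set of pairs with $\lambda$ in the spectrum of $\cL_t$ is the zero set of a monic polynomial in $\lambda$ whose coefficients are holomorphic in $t$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:sectors}]
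For $j\ge1$ let
\[
f_j(t)=t(1+t^2)^{-4}\big(j^4+(t-j)^2\big)^{\sqrt2},
\]
using the principal branch. It is holomorphic away from $\pm i$ and the slits $\{j+iy\colon|y|\ge j^2\}$. It satisfies $|f_j(t)|\le Cj^6\br t^{-4}$ when $|y|\le\frac12$ or $|r|\ge\frac12$. For small $b>0$ put
\[
F(t)=\frac h2\Big(1+\sqrt{1+t^2}\Big)+b\sum_{j\ge1}2^{-j}f_j(t).
\]
The first term has second derivative $\frac h2\br r^{-3}$ on $\R$, so Cauchy's estimates show that $F''>0$ for small $b$. Also $F(0)=h$ and $h_\pm=h/2$. Each sector meets only finitely many slits, so \eqref{eq:ends} holds in sectors with $\gamma_\pm=1$.

Suppose that $F=p_\phi$ with $\phi$ H\"older. After adding a coboundary, we may assume that $\phi$ depends only on non-negative coordinates \cite[Lemma 1.6]{Bo}. Let $t_j=j+ij^2$. On the segment from $j$ to $t_j$ the function $F$ is continuous, and $|F-\ell_+|\le C/j$. So for large $j$ we have $|e^{F(t)}|>\theta e^{F(r)}$ on the whole closed segment.

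For real $t$, the number $e^{F(t)}$ is an eigenvalue of $\cL_t$. By $(*)$ and the identity theorem, this remains true along the segment. Thus near $t_j$, the function $e^F$ is a root of a monic polynomial with holomorphic coefficients, and it has only finitely many branches around $t_j$. But near $t_j$,
\[
F(t)=g_1(t)+g_2(t)(t-t_j)^{\sqrt2},
\]
with $g_1$ and $g_2$ holomorphic and $g_2(t_j)\ne0$. So $e^F$ has infinitely many branches there, a contradiction.
\end{proof}

\end{document}
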